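\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,bbm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\uC}{\underline{\mathscr{C}}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\uM}{\underline{\mathbf{M}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ti}{\mathtt{i}}
\newcommand{\tj}{\mathtt{j}}
\newcommand{\tk}{\mathtt{k}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\lmod}{\text{-}\mathrm{mod}}
\newcommand{\rmod}{\mathrm{mod}}
\newcommand{\comod}{\mathrm{comod}_{\underline{\mathscr{C}}}}
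\newcommand{\inj}{\mathrm{inj}_{\underline{\mathscr{C}}}}

\begin{document}

\title[Transitive $2$-representations as comodules]{Transitive $2$-representations as comodules:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mackaay, Mazorchuk, Miemietz and Tubbenhauer proved that a transitive $2$-representation of a fiat $2$-category $\cC$ is equivalent to the injective comodules over a coalgebra $1$-morphism in the injective abelianization of $\cC$. We give a short proof in which the inverse equivalence is written down by one formula. It uses neither injective resolutions nor a monadicity theorem. We also deduce the version for algebras, and the bijection between simple transitive $2$-representations and simple coalgebras up to Morita--Takeuchi equivalence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

Finitary $2$-representation theory, initiated in \cite{MM1}, studies actions of $2$-categories on categories of projective modules over finite dimensional algebras. Its basic building blocks are the \emph{simple transitive} $2$-representations of \cite{MM5}, and much of the subject is concerned with constructing and classifying them.

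A central tool is the main theorem of Mackaay, Mazorchuk, Miemietz and Tubbenhauer \cite[Theorem 4.7]{MMMT}, which is modeled on Ostrik's theorem for fusion categories \cite{Os}, see also \cite[Chapter 7]{EGNO}. Let $\bM$ be a transitive $2$-representation of a fiat $2$-category $\cC$, and let $N$ be a non-zero object of $\bM$. The theorem says that the internal hom from $N$ identifies the injective abelianization $\uM$ with the comodules over a coalgebra $1$-morphism $A^N$ in $\uC$, and identifies $\bM$ with the injective comodules.

We know of three approaches to this result. The proof in \cite{MMMT} shows that cofree comodules are injective, establishes full faithfulness on them, extends it along injective resolutions, and then embeds an arbitrary comodule into a cofree one. A similar plan is followed for almost finitary bicategories in \cite[Section 5]{MMV}. The second approach is monadic, see \cite{BZBJ} and, for non-rigid categories, \cite{SZ}. In the present setting it requires an adjunction between the abelianizations, exactness and faithfulness of the internal hom, an identification of the resulting comonad with composition with $A^N$, and Beck's theorem. The third, due to Stroi\'nski \cite[Section 10]{St}, derives the result from a biequivalence for Tambara modules.

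In the present paper, we observe that the two sides of the theorem are the same data. An object of $\uM$ is a vector space valued functor on $\bM$. A comodule over $A^N$ is a vector space valued functor $V$ on the $1$-morphisms of $\cC$, on which the morphisms $a\colon N\to HN$ act by maps $V(F)\to V(FH)$, $x\mapsto x\cdot a$. By adjunction, a morphism $f\colon FN\to GN$ has a transpose $f^\flat\colon N\to F^*GN$, so we can let it act by
\[
x\longmapsto V(\ev_FG)(x\cdot f^\flat).
\]
A short computation shows that this turns $V$ into a functor on $\bM$, see Proposition \ref{prop:key}. This gives the equivalence on all objects at once, see Theorem \ref{thm:main}. We need no exactness argument, no cofree comodules and no prior knowledge that comodules form an abelian category. Compatibility with the action of $\cC$ follows from the interchange law and one use of adjunction, with no comparison of $(FG)^*$ and $G^*F^*$.

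\begin{remark}\label{rem:credit}
The contribution here is the proof, and its language has been used before. The closest earlier work is \cite[Section 10]{St}. It identifies composition in $\uC$ with Day convolution \cite{Da}, which is the content of our Lemma \ref{lem:pairing}, and it treats $F\mapsto\Hom(N,FN)$ as an algebra. Modules over lax monoidal functors are studied in \cite{Ye}. For semisimple categories, the correspondence between such functors and module categories with a chosen generator is in \cite{JP}. Proposition \ref{prop:key} is in the spirit of Linton's description of algebras over a monad as presheaves on the Kleisli category \cite{Li}. For the relation between simple (co)algebras and simple $2$-representations, see \cite[Corollary 4.9]{MMMT}, \cite[Corollary 12]{MMMZ} and \cite[Section 10]{St}; a correspondence of ideals like our Proposition \ref{prop:ideals} is proved for finite tensor categories in \cite{CSZ}. None of these results is assumed below. From \cite{MMMT} we take only definitions.
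\end{remark}

Section \ref{s2} fixes terminology. Section \ref{s3} rewrites the abelianization, and comodules in it, in terms of functors. Section \ref{s4} proves the main theorem and its dual. Section \ref{s5}, which is not needed for that proof, derives the bijection between simple transitive $2$-representations and Morita--Takeuchi classes of simple coalgebras stated in the introduction of \cite{MMMT}.

\section{Background on \texorpdfstring{$2$}{2}-representations}\label{s2}

\subsection{Notation and conventions}\label{s2.1}

Everything is linear over a field $\Bbbk$. We denote horizontal composition, and the action on a $2$-representation, by juxtaposition. Vertical composition, and composition in a category, is denoted by $\circ$. Juxtaposition binds more tightly than $\circ$, and within a juxtaposition an object stands for its identity. Thus the interchange law reads $\alpha\beta\circ\alpha'\beta'=(\alpha\circ\alpha')(\beta\circ\beta')$.

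For a category $\cA$, let $\cA\lmod$ be the category of functors from $\cA$ to finite dimensional vector spaces. Suppose that $\cK\to\cA$ is fully faithful and that every object of $\cA$ is a direct summand of an object in its image. Then restriction $\cA\lmod\to\cK\lmod$ is an equivalence, since a functor extends to direct summands, uniquely up to unique isomorphism, by taking images of idempotents.

\subsection{Finitary and fiat \texorpdfstring{$2$}{2}-categories}\label{s2.2}

A category is \emph{finitary} if it is additive and idempotent complete, with finite dimensional morphism spaces and finitely many indecomposable objects up to isomorphism. A $2$-category $\cC$ is \emph{finitary} if it has finitely many objects, each $\cC(\ti,\tj)$ is finitary, and each $\one_\ti$ is indecomposable. It is \emph{fiat} if, in addition, it has a weak involution ${}^*$, reversing $1$- and $2$-morphisms, such that $F^*$ is right adjoint to $F$ for every $1$-morphism $F$.

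From now on we assume only that $\cC$ is finitary and that each $F\in\cC(\ti,\tj)$ has a right adjoint $F^*$, with unit $\eta_F\colon\one_\ti\to F^*F$ and counit $\ev_F\colon FF^*\to\one_\tj$. The letters $F,G,H$ are reserved for $1$-morphisms of $\cC$.

\subsection{\texorpdfstring{$2$}{2}-representations}\label{s2.3}

A \emph{$2$-representation} $\bM$ is a strict $2$-functor from $\cC$ to categories. It is \emph{finitary} if all $\bM(\ti)$ are. In any $2$-representation, a morphism $f\colon FP\to Q$ has a \emph{transpose} $f^\flat=F^*f\circ\eta_FP\colon P\to F^*Q$. The map $f\mapsto f^\flat$ is bijective, with inverse given by
\begin{equation}\label{eq:adj}
f=\ev_FQ\circ Ff^\flat.
\end{equation}

A \emph{morphism} of $2$-representations is a family $\Theta$ of functors, one for each object of $\cC$, together with isomorphisms $\theta_{F,M}\colon\Theta(FM)\to F\Theta(M)$, natural in $F$ and $M$, such that
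\begin{equation}\label{eq:coh}
\theta_{\one,M}=\id,\qquad \theta_{GF,M}=G\theta_{F,M}\circ\theta_{G,FM}.
\end{equation}
It is an \emph{equivalence} if each of these functors is one.

An object $N\in\bM(\ti)$ \emph{generates} a finitary $2$-representation $\bM$ if every object of every $\bM(\tj)$ is a direct summand of some $FN$. A non-zero $\bM$ is \emph{transitive} if it is generated by each of its non-zero objects.

\section{Abelianization in terms of functors}\label{s3}

\subsection{Abelianization of categories}\label{s3.1}

Let $\cA$ be finitary. Its \emph{injective abelianization} $\underline{\cA}$, see \cite{Fr} and \cite[Section 3]{MMMT}, has as objects the morphisms $X=(d_X\colon X_0\to X_1)$ of $\cA$. A morphism $Z\to X$ is a morphism $g\colon Z_0\to X_0$ such that $d_X\circ g$ factors through $d_Z$, taken modulo those $g$ which themselves factor through $d_Z$. We regard $\cA$ as a full subcategory via $P\mapsto(P\to0)$. Put
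\[
X[P]=\Hom_{\underline{\cA}}(X,P),\qquad\text{for }P\in\cA,
\]
and let $p_X\in X[X_0]$ be the class of the identity.

\begin{lemma}\label{lem:yoneda}
Let $X,Z\in\underline{\cA}$.
\begin{enumerate}[$($a$)$]
\item\label{y1} Each element of $X[P]$ has the form $g\circ p_X$, with $g$ in $\cA$.
\item\label{y2} The map $\varphi\mapsto p_X\circ\varphi$ is a bijection from $\Hom(Z,X)$ to the set of $z\in Z[X_0]$ with $d_X\circ z=0$. In particular, $p_X$ is a monomorphism and $d_X\circ p_X=0$.
\item\label{y3} The functor $X\mapsto X[-]$ is an equivalence $\underline{\cA}^{\op}\to\cA\lmod$. The injective objects of $\underline{\cA}$ are, up to isomorphism, the objects of $\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
By definition, $X[-]$ is the cokernel of $\Hom_\cA(X_1,-)\to\Hom_\cA(X_0,-)$, and claims \eqref{y1} and \eqref{y2} restate the definition of morphisms. By the Yoneda lemma, natural transformations $X[-]\to Z[-]$ also correspond to the elements $z$ in \eqref{y2}. So the functor in \eqref{y3} is fully faithful. Since $\cA$ is finitary, every object of $\cA\lmod$ is a cokernel of a map between representable functors, and the projective objects are the representable ones.
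\end{proof}

\subsection{Abelianization of \texorpdfstring{$2$}{2}-categories and \texorpdfstring{$2$}{2}-representations}\label{s3.2}

The $2$-category $\uC\supset\cC$ has morphism categories $\underline{\cC(\ti,\tj)}$. Composition of $1$-morphisms is given by
\[
XY=\big(X_0Y_0\xrightarrow{\ (X_0d_Y,\ d_XY_0)\ }X_0Y_1\oplus X_1Y_0\big),
\]
and $2$-morphisms are composed horizontally by composing representatives. In particular, $p_{XY}=p_Xp_Y$. For a finitary $2$-representation $\bM$, the same formulas let $\uC$ act on the categories $\uM(\tj)=\underline{\bM(\tj)}$. As in \cite[Section 3]{MMMT}, one records $X_1$ as a list of summands, which makes composition strictly associative; this bookkeeping does not affect the arguments below.

Let $U$, $V$ and $W$ be functors in $\cC(\tj,\tk)\lmod$, $\cC(\ti,\tj)\lmod$ and $\cC(\ti,\tk)\lmod$, respectively. A \emph{pairing} is a family of bilinear maps $U(F)\times V(G)\to W(FG)$, natural in $F$ and $G$.

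\begin{lemma}\label{lem:pairing}
The $2$-morphisms $\varphi\colon Z\to XY$ in $\uC$ correspond bijectively to the pairings $X[F]\times Y[G]\to Z[FG]$, with $\varphi$ corresponding to $(x,y)\mapsto xy\circ\varphi$.
\end{lemma}

\begin{proof}
This formula defines a pairing by the interchange law, and the pairing determines $\varphi$ because $p_Xp_Y=p_{XY}$ is a monomorphism. Given any pairing $\mu$, put $z=\mu(p_X,p_Y)$. Naturality gives
\[
\mu(g\circ p_X,h\circ p_Y)=gh\circ z.
\]
Taking $(g,h)=(\id,d_Y)$ and $(d_X,\id)$ shows that $d_{XY}\circ z=0$. Hence $z=p_Xp_Y\circ\varphi$ for some $\varphi$, by Lemma \ref{lem:yoneda}\eqref{y2}. The display and Lemma \ref{lem:yoneda}\eqref{y1} now give $\mu(x,y)=xy\circ\varphi$ for all $x$ and $y$.
\end{proof}

We will repeatedly use the following \emph{cancellation rule}: two $2$-morphisms into $XY$ are equal if they agree after composing with $xy$, for all $x\in X[F]$ and $y\in Y[G]$. The same holds for any number of factors, since $p_Xp_Y\cdots$ is a monomorphism.

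\subsection{Coalgebras and comodules}\label{s3.3}

For a coalgebra $1$-morphism $A\in\uC(\ti,\ti)$, let $\comod(A)(\tj)$ be the category of right $A$-comodules in $\uC(\ti,\tj)$. These categories form a $2$-representation $\comod(A)$ of $\uC$, in which $Y$ sends $(X,\rho)$ to $(YX,Y\rho)$. The full subcategories of injective objects are denoted by $\inj(A)(\tj)$.

By an \emph{algebra} we mean a functor $R\in\cC(\ti,\ti)\lmod$ with an associative pairing $R(F)\times R(G)\to R(FG)$, $(a,b)\mapsto a\cdot b$, having a two-sided unit $e\in R(\one_\ti)$. An \emph{$R$-module at $\tj$} is a functor $V\in\cC(\ti,\tj)\lmod$ with a pairing $V(F)\times R(G)\to V(FG)$ such that
\[
(x\cdot a)\cdot b=x\cdot(a\cdot b),\qquad x\cdot e=x.
\]
Homomorphisms are the natural transformations which respect these structures. The $R$-modules at $\tj$ form a category $\rmod_\tj(R)$.

\begin{lemma}\label{lem:dict}
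The assignment $A\mapsto A[-]$ is a contravariant equivalence from coalgebra $1$-morphisms in $\uC(\ti,\ti)$ to algebras. For each such $A$, the assignment $X\mapsto X[-]$ is a contravariant equivalence from $\comod(A)(\tj)$ to $\rmod_\tj(A[-])$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:pairing}, $2$-morphisms $\delta\colon A\to AA$ and $\rho\colon X\to XA$ amount to pairings $a\cdot b=ab\circ\delta$ and $x\cdot a=xa\circ\rho$. A $2$-morphism $e\colon A\to\one_\ti$ is an element of $A[\one_\ti]$. For $\varphi\colon X'\to X$, the interchange law gives
\begin{align*}
(x\cdot a)\cdot b&=xab\circ\rho A\circ\rho, & x\cdot(a\cdot b)&=xab\circ X\delta\circ\rho,\\
x\cdot e&=x\circ Xe\circ\rho, & e\cdot a&=a\circ eA\circ\delta,\\
(x\cdot a)\circ\varphi&=xa\circ\rho\circ\varphi, & (x\circ\varphi)\cdot a&=xa\circ\varphi A\circ\rho'.
\end{align*}
By cancellation, the axioms for comodules and their homomorphisms are therefore equivalent to those for modules and their homomorphisms. Taking $X=A$ gives the same for coalgebras, where for $\varphi\colon A'\to A$ the last identity is replaced by $(a\circ\varphi)\cdot(b\circ\varphi)=ab\circ\varphi\varphi\circ\delta'$. Now apply Lemma \ref{lem:yoneda}\eqref{y3}.
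\end{proof}

\section{Recovering a \texorpdfstring{$2$}{2}-representation from one object}\label{s4}

Throughout this section, $\bM$ is a finitary $2$-representation of $\cC$ and $N\in\bM(\ti)$.

\subsection{The algebra of an object}\label{s4.1}

For $F,G\in\cC(\ti,\ti)$, put
\[
R(F)=\Hom_{\bM(\ti)}(N,FN),\qquad a\cdot b=Fb\circ a\quad\text{for }a\in R(F),\ b\in R(G).
\]
This is an algebra with unit $\id_N$. Indeed, the product is natural by the interchange law, and both bracketings of $a\cdot b\cdot c$ equal $FGc\circ Fb\circ a$. For the same reasons, every $W\in\bM(\tj)\lmod$ gives an $R$-module $W^N$ at $\tj$, defined by
\[
W^N(F)=W(FN),\qquad x\cdot a=W(Fa)(x).
\]

\begin{proposition}\label{prop:key}
If $N$ generates $\bM$, then $W\mapsto W^N$ is an equivalence from $\bM(\tj)\lmod$ to $\rmod_\tj(R)$.
\end{proposition}

\begin{proof}
Let $\cK$ be the category with objects $F\in\cC(\ti,\tj)$ and morphism spaces $\Hom_{\bM(\tj)}(FN,GN)$. By Section \ref{s2.1}, we may replace $\bM(\tj)\lmod$ by $\cK\lmod$. We show that the functor then becomes an isomorphism of categories.

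For $a\in R(H)$ and $\alpha\colon FH\to G$, write
\[
\langle\alpha,a\rangle=\alpha N\circ Fa\colon FN\to GN.
\]
By \eqref{eq:adj}, every $f\colon FN\to GN$ is of this form:
\begin{equation}\label{eq:normal}
f=\langle\ev_FG,f^\flat\rangle,\qquad\text{with }f^\flat\in R(F^*G).
\end{equation}
Let $\alpha^\flat=F^*\alpha\circ\eta_FH$ be the transpose of $\alpha$, and let $b\in R(H')$ and $\beta\colon GH'\to G'$. The interchange law gives $F^*Fa\circ\eta_FN=\eta_FHN\circ a$ and $Gb\circ\alpha N=\alpha H'N\circ FHb$. Hence
\begin{equation}\label{eq:rules}
\langle\alpha,a\rangle^\flat=\alpha^\flat N\circ a,\qquad
\langle\beta,b\rangle\circ\langle\alpha,a\rangle=\langle\beta\circ\alpha H',\,a\cdot b\rangle.
\end{equation}

Given an $R$-module $V$, define $W(F)=V(F)$ and
\[
W(f)(x)=V(\ev_FG)(x\cdot f^\flat),\qquad\text{for }f\colon FN\to GN,\ x\in V(F).
\]
This is linear in $f$ and in $x$. The first rule in \eqref{eq:rules}, naturality of the action and \eqref{eq:adj} yield
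\begin{equation}\label{eq:formula}
W\langle\alpha,a\rangle(x)=V(\ev_FG\circ F\alpha^\flat)(x\cdot a)=V(\alpha)(x\cdot a).
\end{equation}
Consequently,
\[
W\langle\beta,b\rangle\big(W\langle\alpha,a\rangle(x)\big)
=V(\beta)\big(V(\alpha)(x\cdot a)\cdot b\big)
=V(\beta\circ\alpha H')\big(x\cdot(a\cdot b)\big),
\]
so $W$ preserves composition, by the second rule in \eqref{eq:rules}. Taking $a=\id_N$, respectively $\alpha=\id$, in \eqref{eq:formula} gives
\[
W(\alpha N)=V(\alpha),\qquad W(Fa)(x)=x\cdot a.
\]
Thus $W$ preserves identities, so it is a functor on $\cK$, and $W^N=V$.

By \eqref{eq:normal}, the morphisms $\alpha N$ and $Fa$ generate $\cK$. Hence $W$ is the only functor with $W^N=V$. For the same reason, a family of linear maps $W(F)\to W'(F)$ is natural on $\cK$ exactly when it commutes with all $\alpha N$ and all $Fa$, that is, when it is a homomorphism of $R$-modules.
\end{proof}

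\subsection{The internal hom}\label{s4.2}

By Lemma \ref{lem:dict}, there is a coalgebra $1$-morphism $A^N\in\uC(\ti,\ti)$ with an isomorphism of algebras $R\cong A^N[-]$, $a\mapsto\hat a$. Define $\Theta\colon\uM(\tj)\to\comod(A^N)(\tj)$ to be the composite
\begin{equation}\label{eq:theta}
\uM(\tj)\xrightarrow{\ M\mapsto M[-]\ }(\bM(\tj)\lmod)^{\op}
\xrightarrow{\ W\mapsto W^N\ }\rmod_\tj(R)^{\op}
\xrightarrow{\ \simeq\ }\comod(A^N)(\tj),
\end{equation}
where the last functor is quasi-inverse to the one in Lemma \ref{lem:dict}. Thus we have bijections
\[
\Hom_{\uM(\tj)}(M,GN)\to\Hom_{\uC(\ti,\tj)}(\Theta(M),G),\qquad m\mapsto\hat m,
\]
which satisfy
\begin{equation}\label{eq:hat}
\alpha\circ\hat m=\widehat{\alpha N\circ m},\qquad
\hat m\circ\Theta(f)=\widehat{m\circ f},\qquad
\hat m\cdot\hat a=\widehat{Ga\circ m}.
\end{equation}

\begin{remark}\label{rem:same}
These are the coalgebra and the functor of \cite[Section 4]{MMMT}. There, $\Theta(M)=\underline{\Hom}(N,M)$ is defined by the same bijections, and the counit is $\widehat{\id_N}$. The coaction $\rho$, which for $M=N$ is the comultiplication, is defined by $\rho N\circ c_M=\Theta(M)c_N\circ c_M$, where the coevaluation $c_M\colon M\to\Theta(M)N$ satisfies $\hat mN\circ c_M=m$. Composing the equation for $\rho$ with $\hat m\hat aN$ gives the last formula in \eqref{eq:hat}, and that formula determines $\rho$. Finally, our $\Theta$ is the left exact extension of its restriction to $\bM$, because each $\Hom(-,GN)$ is exact on $\uM(\tj)$.
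\end{remark}

\begin{lemma}\label{lem:equiv}
The functors $\Theta$ form a morphism $\uM\to\comod(A^N)$ of $2$-representations of $\cC$.
\end{lemma}

\begin{proof}
Let $X\in\uC(\tj,\tk)$ and $M\in\uM(\tj)$. Lemma \ref{lem:pairing} provides a unique $2$-morphism $\theta=\theta_{X,M}\colon\Theta(XM)\to X\Theta(M)$ such that
\begin{equation}\label{eq:deftheta}
x\hat m\circ\theta=\widehat{xm},\qquad\text{for all }x\in X[F],\ m\in M[GN].
\end{equation}
For $\xi\colon X'\to X$, $f\colon M'\to M$ and $y\in Y[H]$, equations \eqref{eq:hat} and \eqref{eq:deftheta} and the interchange law give
\begin{align*}
x\hat m\hat a\circ X\rho\circ\theta&=\widehat{FGa\circ xm}=x\hat m\hat a\circ\theta A^N\circ\rho,\\
x\hat m\circ\xi\Theta(f)\circ\theta_{X',M'}&=\widehat{xm\circ\xi f}=x\hat m\circ\theta_{X,M}\circ\Theta(\xi f),\\
yx\hat m\circ Y\theta_{X,M}\circ\theta_{Y,XM}&=\widehat{yxm}=yx\hat m\circ\theta_{YX,M},
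\end{align*}
where $\rho$ denotes the coactions. Also $\hat m\circ\theta_{\one,M}=\hat m$. By cancellation, $\theta$ is a homomorphism of comodules, is natural, and satisfies \eqref{eq:coh}.

It remains to invert $\theta_{F,M}$ for $F$ in $\cC$. By \eqref{eq:adj} in $\uC$, each $2$-morphism $F\Theta(M)\to G$ equals $\ev_FG\circ F\hat m$ for a unique $m\colon M\to F^*GN$. Precomposition with $\theta_{F,M}$ sends it to $\hat n$, where $n=\ev_FGN\circ Fm$. By \eqref{eq:adj} in $\uM$, the map $m\mapsto n$ is a bijection onto $\Hom(FM,GN)$. Thus $\theta_{F,M}$ induces an isomorphism $(F\Theta(M))[-]\to\Theta(FM)[-]$, and so it is invertible by Lemma \ref{lem:yoneda}\eqref{y3}.
\end{proof}

\subsection{The main theorem and its dual}\label{s4.3}

The next statement contains \cite[Theorem 4.7]{MMMT}, which is the case where $\cC$ is fiat, $\bM$ is transitive and $N$ is any non-zero object.

\begin{theorem}\label{thm:main}
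Let $\cC$ be a finitary $2$-category whose $1$-morphisms have right adjoints, and let $\bM$ be a finitary $2$-representation generated by $N\in\bM(\ti)$. Then $\Theta$ is an equivalence
\[
\uM\simeq\comod(A^N)
\]
of $2$-representations of $\cC$. It restricts to an equivalence $\bM\simeq\inj(A^N)$ of $2$-representations of $\cC$.
\end{theorem}

\begin{proof}
The three functors in \eqref{eq:theta} are equivalences, by Lemma \ref{lem:yoneda}\eqref{y3}, Proposition \ref{prop:key} and Lemma \ref{lem:dict}, respectively. With Lemma \ref{lem:equiv}, this proves the first claim. An equivalence matches the injective objects on its two sides, and those of $\uM(\tj)$ are, up to isomorphism, the objects of $\bM(\tj)$. This proves the second.
\end{proof}

The \emph{projective abelianization} is $\overline{\cA}=(\underline{\cA^{\op}})^{\op}$, and $\overline{\cC}$ and $\overline{\bM}$ are defined accordingly. We recover \cite[Corollary 4.8]{MMMT} without using an involution.

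\begin{corollary}\label{cor:dual}
Let $\cC$ be a finitary $2$-category whose $1$-morphisms have left adjoints, and let $\bM$ be a finitary $2$-representation generated by $N$. There is an algebra $1$-morphism $A_N$ in $\overline{\cC}$, representing $F\mapsto\Hom(FN,N)$, such that $\overline{\bM}$ is equivalent to the $2$-representation of $\cC$ on right $A_N$-modules in $\overline{\cC}$. This equivalence identifies $\bM$ with the projective modules.
\end{corollary}

\begin{proof}
Reversing the $2$-morphisms of $\cC$ turns left adjoints into right adjoints. Apply Theorem \ref{thm:main} to the action of the resulting $2$-category on the categories $\bM(\tj)^{\op}$, and take opposites again.
\end{proof}

\section{Simple transitive \texorpdfstring{$2$}{2}-representations and simple coalgebras}\label{s5}

\subsection{From coalgebras to \texorpdfstring{$2$}{2}-representations}\label{s5.1}

We first show that the construction in Section \ref{s4} produces every coalgebra.

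\begin{proposition}\label{prop:every}
For any coalgebra $1$-morphism $(B,\delta,e)$ in $\uC(\ti,\ti)$, the $2$-representation $\inj(B)$ of $\cC$ is finitary and generated by the comodule $B$, and $A^B\cong B$.
\end{proposition}

\begin{proof}
Let $\bM\subset\comod(B)$ consist of the direct summands of the comodules $FB$. By Lemma \ref{lem:dict}, the categories of comodules are additive and idempotent complete, with finite dimensional morphism spaces. Each $\bM(\tj)$ is the additive closure of one object, since $\cC(\ti,\tj)$ is. Hence $\bM$ is finitary and generated by $B$.

By the coalgebra axioms, $a\mapsto\tilde a=aB\circ\delta$ is a natural bijection from $B[F]$ to $\Hom_{\bM(\ti)}(B,FB)$, with inverse $f\mapsto Fe\circ f$. It is an isomorphism of algebras, because $\tilde e=\id_B$ and
\[
FGe\circ F\tilde b\circ\tilde a=Fb\circ aB\circ\delta=a\cdot b,\qquad\text{for }b\in B[G].
\]
Thus $A^B\cong B$. By Theorem \ref{thm:main}, the injective $A^B$-comodules are the direct summands of the comodules $\Theta(FB)\cong FA^B$. Therefore $\inj(B)=\bM$.
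\end{proof}

\subsection{Ideals and subcoalgebras}\label{s5.2}

An \emph{ideal} $\mathbf{I}$ of a $2$-representation $\bM$ is a family of ideals in the categories $\bM(\tj)$ which is stable under $\cC$. A transitive $\bM$ is \emph{simple transitive} if every non-zero ideal contains the identity of a non-zero object. The ideal generated by $\id_N$ consists of the morphisms factoring through some $FN$, so it is everything exactly when $N$ generates $\bM$. It follows that a finitary $\bM$ is simple transitive if and only if it has exactly two ideals.

A \emph{subcoalgebra} of $A$ is a subobject $B\to A$ with a coalgebra structure for which the inclusion is a homomorphism. We call $A$ \emph{simple} if it has exactly two subcoalgebras. An \emph{ideal} of an algebra $R$ is a subfunctor $J$ such that $a\cdot b$ lies in $J$ whenever $a$ or $b$ does.

\begin{proposition}\label{prop:ideals}
If $N$ generates $\bM$, then the ideals of $\bM$ are in bijection with the subcoalgebras of $A^N$. In particular, $\bM$ is simple transitive if and only if $A^N$ is simple.
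\end{proposition}

\begin{proof}
By Lemmas \ref{lem:yoneda}\eqref{y3} and \ref{lem:dict}, subcoalgebras of $A^N$ correspond to quotient algebras of $R$, and hence to ideals of $R$. An ideal of $\bM$ is determined by its restriction to the objects $FN$, and any $\cC$-stable ideal on these objects extends to their direct summands. So we need only consider these objects.

An ideal $\mathbf{I}$ of $\bM$ gives an ideal $J(F)=\mathbf{I}(N,FN)$ of $R$. This $J$ determines $\mathbf{I}$, since $f\colon FN\to GN$ lies in $\mathbf{I}$ if and only if $f^\flat$ does.

Conversely, given an ideal $J$ of $R$, let $\mathbf{I}(FN,GN)$ be the subspace of all $f$ with $f^\flat\in J(F^*G)$. By \eqref{eq:normal} and the first rule in \eqref{eq:rules}, it consists exactly of the morphisms $\langle\alpha,a\rangle$ with $a$ in $J$. The second rule in \eqref{eq:rules} shows that $\mathbf{I}$ is closed under composition on both sides. It is stable under $\cC$, as $H\langle\alpha,a\rangle=\langle H\alpha,a\rangle$. Finally, $\mathbf{I}(N,GN)$ consists of the morphisms $\alpha N\circ a$ with $a$ in $J$, so it equals $J(G)$.
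\end{proof}

\subsection{Morita--Takeuchi classes}\label{s5.3}

Coalgebra $1$-morphisms $A$ and $B$ in $\uC$ are \emph{Morita--Takeuchi equivalent} if $\comod(A)$ and $\comod(B)$ are equivalent as $2$-representations of $\uC$. A description of this relation by bicomodules, which we do not need, is given in \cite[Theorem 5.1]{MMMT}.

\begin{lemma}\label{lem:abelian}
The equivalence $\uM\simeq\comod(A^N)$ in Theorem \ref{thm:main} is an equivalence of $2$-representations of $\uC$.
\end{lemma}

\begin{proof}
In the proof of Lemma \ref{lem:equiv}, only invertibility of $\theta_{X,M}$ was restricted to $X$ in $\cC$. Let $X$ be in $\uC$, and $Y$ in $\uC$ or $\uM$. By Lemma \ref{lem:yoneda}\eqref{y2}, morphisms $Z\to XY$ are the elements of $Z[X_0Y_0]$ annihilated by $X_0d_Y$ and $d_XY_0$. The first condition says that the element comes from a unique $\varphi\colon Z\to X_0Y$. As $X_1p_Y$ is a monomorphism, the second then says that $d_XY\circ\varphi=0$. Hence $p_XY\colon XY\to X_0Y$ is a kernel of $d_XY$.

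As a functor to $\uC(\ti,\tk)$, the functor $\Theta$ preserves kernels, because $\Theta(M)[G]\cong M[GN]$ and kernels correspond to pointwise cokernels under Lemma \ref{lem:yoneda}\eqref{y3}. By naturality, $\theta_{X,M}$ is therefore the map induced on kernels by the isomorphisms $\theta_{X_0,M}$ and $\theta_{X_1,M}$. So it is invertible.
\end{proof}

\begin{theorem}\label{thm:bijection}
Let $\cC$ be a finitary $2$-category whose $1$-morphisms have right adjoints, for example a fiat $2$-category. Then $B\mapsto\inj(B)$ induces a bijection from the Morita--Takeuchi equivalence classes of simple coalgebra $1$-morphisms in $\uC$ to the equivalence classes of simple transitive $2$-representations of $\cC$. Its inverse sends $\bM$ to $A^N$, for any non-zero object $N$ of $\bM$.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:every} and \ref{prop:ideals}, $B$ is simple if and only if $\inj(B)$ is simple transitive. A Morita--Takeuchi equivalence restricts to injective objects, so the map is well-defined. It is surjective, since $\bM\simeq\inj(A^N)$ by Theorem \ref{thm:main}.

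For injectivity, let $\Phi\colon\inj(A)\to\inj(B)$ be an equivalence of $2$-representations of $\cC$. Then $N=\Phi(A)$ generates $\inj(B)$, and $\Phi$ identifies the algebras attached in Section \ref{s4.1} to the objects $A$ and $N$. Hence $A^N\cong A$, by Proposition \ref{prop:every}. Applying Lemma \ref{lem:abelian} to the two generators $N$ and $B$ of $\inj(B)$ gives equivalences
\[
\comod(A)\simeq\underline{\inj(B)}\simeq\comod(B)
\]
of $2$-representations of $\uC$.
\end{proof}

\end{document}
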